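\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\W{\mathbb{W}}
\newcommand\Sph{\mathbb{S}}
\newcommand\B{\mathcal{B}}
\newcommand\dTC{\mathrm{dTC}}
\newcommand\TC{\mathrm{TC}}
\newcommand\dcat{\mathrm{dcat}}
\newcommand\dsecat{\mathrm{dsecat}}
\newcommand\supp{\mathrm{supp}}
\newcommand\Gr{\mathrm{Gr}}
\newcommand\tr{\mathrm{tr}}
\newcommand\Map{\mathrm{Map}}

\begin{document}
\title{On the growth of the distributional complexity of projective bundles}
\author{Claude}
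\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $r$-th sequential parametrized distributional complexity of bundles with fiber $\R P^n$ and structure group $PO(n+1)$. We show that it is at most $2^{r-1}-1$, with equality when $n\ge 2^{r-2}$. This replaces the bound $2^{2r-2}-1$ of Daundkar and Jauhari by the optimal one. For a fixed bundle over a finite complex with $n\ge2$, we prove that the complexity is $nr-\Theta(\log r)$. Its distance from the classical invariant therefore tends to infinity, at exactly a logarithmic rate. In particular, the upper bound $2r+1$ stated in the literature for $\R P^n$ fails for every $n\ge3$.
\end{abstract}

\maketitle

\section{Introduction}
A motion planning algorithm tells a mechanical system how to visit $r$ given positions in order. Topology usually prevents a single continuous rule from doing this, and the sequential topological complexity of Farber and Rudyak~\cite{F},~\cite{Rudyak} counts the rules that are needed. Dranishnikov and Jauhari~\cite{D-J},~\cite{Jau} and Knudsen and Weinberger~\cite{K-W} allow the algorithm to return a finitely supported probability measure on motions, and count the points of the support instead.

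When the system is subject to external conditions, its configuration spaces are the fibers of a fibration $p\colon E\to B$. The two counts then become the sequential parametrized topological complexity $\TC_r[p]$ of~\cite{C-F-W},~\cite{F-P} and the sequential parametrized distributional complexity $\dTC_r[p]$ of Daundkar and Jauhari~\cite{DaJ}. The difference $\TC_r[p]-\dTC_r[p]\ge0$ measures what is gained by distributing the motion. In this paper, we find its order of growth for bundles of real projective spaces.

\subsection{Motion planning in projective bundles}
The main theorem on associated bundles in~\cite[Theorem 8.1]{DaJ} says that
\begin{equation}\label{eq: old}
\dTC_r[p]\le(\dTC_{\Gamma,r}(F)+1)^2-1
\end{equation}
for a bundle with fiber $F$ and structure group $\Gamma$, where $\dTC_{\Gamma,r}$ is the equivariant invariant. For $F=\R P^n$ and $\Gamma=SO(n)$, it gives $\dTC_r[p]\le2^{2r-2}-1$, and hence $\dTC_r[p]<\TC_r[p]$ when $n>(2^{2r-2}-1)/(r-1)$, see~\cite[Proposition 8.3]{DaJ}. For any one bundle, this separates the two invariants for only finitely many $r$.

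Less is known from below. The rational cohomological bounds of~\cite{DaJ} and~\cite{D-GC} give $\dTC_r(\R P^n)\ge r-1$ for odd $n$ and nothing for even $n$. The closest results involving torsion are the equality $\dcat(BG)=|G|-1$ for finite $p$-groups, due to Knudsen and Weinberger~\cite{K-W2}, and Dranishnikov's computations for lens spaces by Borsuk--Ulam theorems~\cite{Dr}.

\subsection{Features of the distributional complexity of projective bundles}
By an \emph{$\R P^n$-bundle} we mean a locally trivial bundle with fiber $\R P^n$ and structure group $PO(n+1)$. This class contains the bundles above, all projectivized vector bundles, and all principal $SO(3)$-bundles.

In Section~\ref{sec: uniform}, we remove the square from~\eqref{eq: old} and show that every $\R P^n$-bundle satisfies
\[
\dTC_r[p]\le2^{r-1}-1,\quad\text{with equality if } n\ge2^{r-2}.
\]

Our main result, Theorem~\ref{thm: main}, treats the harder situation where the bundle is fixed and $r$ grows. For every $n\ge2$ and every $\R P^n$-bundle over a finite complex, there is $\varepsilon>0$ such that
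\[
n(r-1)-n\log_2(nr)\ \le\ \dTC_r[p]\ \le\ n(r-1)-\varepsilon\log_2r
\]
for all large $r$. Consequently,
\[
\TC_r[p]-\dTC_r[p]=\Theta(\log r).
\]
To our knowledge, both estimates are new even when $B$ is a point. The lower one comes from a Borsuk--Ulam theorem for targets with small isotropy groups (Section~\ref{sec: lower}). For the upper one, we pass to a finite covering (Section~\ref{sec: covering}) and show that the stable obstruction to a distributed section is a transfer that vanishes (Section~\ref{sec: log}).

Our lower bounds contradict the inequality $\dTC_r(\R P^n)\le2r+1$, which is used in~\cite[Example 4.13]{DaJ} to separate the two invariants on principal $SO(3)$-bundles, see Remark~\ref{rmk: error}. The separation itself is true for all $r$, and we give a new proof of it in Proposition~\ref{prop: so3}.

\subsection{Notations and conventions}
Bases of bundles are path-connected and metrizable. Throughout, $r\ge2$, $k=r-1$, and $G=(\Z/2)^k$. The group $G$ acts on a product of $k$ spheres by the antipodal maps of the factors. The \emph{rank} of a subgroup $H\le G$ is $\log_2|H|$.

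\section{Preliminaries and background material}
\subsection{Distributional sectional category}
For a metric space $P$, let $\B_{m+1}(P)$ be the space of probability measures supported on at most $m+1$ points, with the L\'evy--Prokhorov topology. Push-forwards, products, and convex combinations of such measures are continuous. A \emph{distributed section} of a fibration $\rho\colon P\to Z$ is a map $s\colon Z\to\B_{m+1}(P)$ with $\supp(s(z))\subset\rho^{-1}(z)$ for all $z$. The least $m$ for which one exists is $\dsecat(\rho)$. This number is a homotopy invariant and does not increase under pullback, and $\dsecat(\rho')\le\dsecat(\rho)$ if $\rho$ factors through $\rho'$, see~\cite[Propositions 3.3--3.5]{DaJ}. We will replace spaces by homotopy equivalent finite complexes without comment.

For $p\colon E\to B$, let $E^r_B$ be the $r$-fold fiber product, $E^I_B$ the space of paths lying in a fiber, and $\Pi_r\colon E^I_B\to E^r_B$ the evaluation at $r$ equally spaced times. Then $\TC_r[p]$ is the sectional category of $\Pi_r$ and $\dTC_r[p]=\dsecat(\Pi_r)$. For a $\Gamma$-space $F$, the number $\dTC_{\Gamma,r}(F)$ is defined by $\Gamma$-equivariant distributed sections of $F^I\to F^r$. Finally, $\dcat$ is $\dsecat$ of the based path fibration.

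For an $\R P^n$-bundle over a finite complex, we have
\begin{equation}\label{eq: classical}
n(r-1)\le\TC_r[p]\le nr+\dim B.
\end{equation}
Indeed, the left side is the Lusternik--Schnirelmann category of $(\R P^n)^{r-1}$ and the right side is the dimension of $E^r_B$.

\subsection{Coverings and skeleta of simplices}
Let $Y_m=\B_{m+1}(G)$. This is the $m$-skeleton of the simplex with vertex set $G$. It is $(m-1)$-connected, and its barycentric subdivision is a $G$-CW complex. The following facts are standard, \emph{cf.}~\cite{K-W2},~\cite{Dr}.

\begin{lemma}\label{lem: simplex}
\begin{enumerate}
\item A principal $G$-covering $\pi\colon\widetilde Z\to Z$ has $\dsecat(\pi)\le m$ if and only if there is a $G$-map $\widetilde Z\to Y_m$.
\item Every isotropy group of $Y_m$ has order at most $m+1$.
\item Let a finite group $\Gamma$ act on $Y_m$ through a homomorphism to $G$. If every cell $\Gamma/H\times D^j$ of a $\Gamma$-CW complex $X$ satisfies $|H|(j+1)\le m+1$, then there is a $\Gamma$-map $X\to Y_m$.
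\end{enumerate}
\end{lemma}
\begin{proof}
A distributed section $s$ corresponds to the $G$-map $f$ for which $f(x)(g)$ is the weight of $gx$ in $s(\pi x)$. This gives (1). A measure is fixed by $H\le G$ exactly when it is constant on the cosets of $H$. So $Y_m^H$ is the $(\lfloor(m+1)/|H|\rfloor-1)$-skeleton of a simplex, which gives (2). In (3), it follows that $Y_m^H$ is non-empty and $(j-1)$-connected, so the map can be built cell by cell.
\end{proof}

\subsection{The covering attached to a projective bundle}\label{subsec: model}
Let $p$ be an $\R P^n$-bundle. A point $x\in E$ is a line in a Euclidean space $V$ that is determined up to sign. The spaces $\xi_x=\mathrm{Hom}(x,V)$ do not see this sign, so they form a Euclidean vector bundle $\xi$ of rank $n+1$ over $E$. We have $P(\xi_x)=P(V)$, and the inclusion $x\subset V$ is a unit vector $\iota_x\in\xi_x$ lying over $x$.

Thus $E^r_B$ is the $k$-fold fiber product $P(\xi)^k_E$, and it has the principal $G$-covering $S(\xi)^k_E$. A path in a fiber that starts at $x$ lifts uniquely to a path in $S(\xi_x)$ that starts at $\iota_x$. Hence $\Pi_r$ factors as
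\begin{equation}\label{eq: factor}
E^I_B\xrightarrow{\ \rho\ }S(\xi)^k_E\xrightarrow{\ \pi\ }E^r_B,
\end{equation}
where $\rho$ is a fibration with $(n-2)$-connected fiber $(\Omega S^n)^k$. Restricting $\pi$ over one point of $E$ and using Lemma~\ref{lem: simplex}(1), we see that
\begin{equation}\label{eq: test}
\dTC_r[p]\le m\ \implies\ \text{there is a $G$-map }(S^n)^k\to Y_m.
\end{equation}
We write $H^*(G;\F_2)=\F_2[x_1,\dots,x_k]$. The mod $2$ cohomology of $(S^n)^k/G=(\R P^n)^k$ is the quotient of this ring by the classes $x_i^{n+1}$.

\section{A sharp upper bound for associated bundles}\label{sec: uniform}
The inequality of Farber and Oprea~\cite[Theorem 3.4]{F-O} holds in the distributional setting with no loss.

\begin{proposition}\label{prop: FO}
Let $p\colon F\times_\Gamma P\to B$ be associated with a principal $\Gamma$-bundle $P\to B$. Then $\dTC_r[p]\le\dTC_{\Gamma,r}(F)$.
\end{proposition}
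\begin{proof}
We have $E^r_B=F^r\times_\Gamma P$ and $E^I_B=F^I\times_\Gamma P$. Given an equivariant distributed section $s(x)=\sum a_\phi\phi$ of $F^I\to F^r$, send $[x,y]$ to $\sum a_\phi[\phi,y]$. This is well defined by equivariance, and it does not change the size of the support. In a local trivialization it is the product of $s$ with a Dirac measure, so it is continuous.
\end{proof}

\begin{theorem}\label{thm: uniform}
Every $\R P^n$-bundle satisfies $\dTC_r[p]\le2^{r-1}-1$. Equality holds if $n\ge2^{r-2}$.
\end{theorem}
\begin{proof}
We use the algorithm of~\cite[Example 3.13]{D-J}, see also~\cite[Proposition 6.9]{K-W}. Two distinct points of $\R P^n$ cut the projective line through them into arcs of lengths $\alpha$ and $\pi-\alpha$, which receive the weights $1-\alpha/\pi$ and $\alpha/\pi$. Equal points are joined by the constant path. This rule is continuous and commutes with all isometries. We apply it to the $k$ consecutive pairs of an $r$-tuple, take the product measure, and concatenate. This gives $\dTC_{PO(n+1),r}(\R P^n)\le2^k-1$, and Proposition~\ref{prop: FO} applies.

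Suppose that $\dTC_r[p]\le2^k-2$. The complex $Y_{2^k-2}$ is the sphere of the reduced regular representation $U$ of $G$. By~\eqref{eq: test}, the vector bundle $(S^n)^k\times_GU$ over $(\R P^n)^k$ has a nowhere vanishing section. Its top Stiefel--Whitney class is the product of all non-zero linear forms in the $x_i$, which is the Moore determinant
\[
\sum_{\sigma\in S_k}x_{\sigma(1)}\,x_{\sigma(2)}^2\cdots x_{\sigma(k)}^{2^{k-1}}.
\]
This class is non-zero when $n\ge2^{k-1}$, a contradiction.
\end{proof}

The last computation is familiar from hyperplane mass partitions~\cite{MVZ}. By Theorem~\ref{thm: uniform} and the left inequality in~\eqref{eq: classical}, which holds over any base, we have $\dTC_r[p]<\TC_r[p]$ as soon as $n\ge2^{r-1}/(r-1)$.

\section{A cohomological lower bound}\label{sec: lower}
In this section, we prove the following.

\begin{theorem}\label{thm: lower}
For every $\R P^n$-bundle and every $r\ge2$,
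\[
\dTC_r[p]\ge n(r-1)-n\lfloor\log_2(n(r-1))\rfloor.
\]
\end{theorem}

We need a Borsuk--Ulam theorem. Its proof uses cones on a system of parameters, a device from group cohomology due to Carlson and to Benson and Carlson, see~\cite{B-C}.

\begin{proposition}\label{prop: BU}
Let $Y$ be a finite $G$-CW complex whose isotropy groups have rank at most $h$. If there is a $G$-map $(S^n)^k\to Y$, then $\dim Y\ge n(k-h)$.
\end{proposition}
\begin{proof}
We take coefficients in $\Bbbk=\overline{\F}_2$ and work in the derived category of $\Bbbk[G]$. For $H\le G$, the polynomials $x_i^{n+1}$ have no common zero on $H\otimes\Bbbk$ except the origin. Choose generic linear combinations $\theta_1,\dots,\theta_h$ of them. Then $\theta_1,\dots,\theta_s$ restrict to a regular sequence in $H^*(H)$ for every $H$ of rank $s\le h$. Let $A_i$ be the cone of $\theta_i\colon\Bbbk[-n-1]\to\Bbbk$, and let $A=A_1\otimes\dots\otimes A_h$.

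For such an $H$, we have $H^*(H;A_1\otimes\dots\otimes A_s)=H^*(H)/(\theta_1,\dots,\theta_s)$, which vanishes above degree $sn$. By the long exact sequence of a cone, each further factor raises the top degree by at most $n$. So $H^*(H;A)$ vanishes above degree $hn$. Filtering $Y$ by skeleta and using Shapiro's lemma, we get
\begin{equation}\label{eq: vanish}
H^j(G;A\otimes C^*(Y))=0\quad\text{for } j>\dim Y+hn.
\end{equation}

Each $\theta_i$ vanishes in $H^*(G;C^*((S^n)^k))=H^*((\R P^n)^k)$. Hence the unit $\Bbbk\to C^*((S^n)^k)$ factors through $A_i$. It also factors through $C^*(Y)$. Multiplying these factorizations by the cup product, we see that it factors through $A\otimes C^*(Y)$. The unit is non-zero on $H^{nk}(G;-)$, so~\eqref{eq: vanish} gives $nk\le\dim Y+hn$.
\end{proof}

The projection $(S^n)^k\to(S^n)^{k-h}$ shows that Proposition~\ref{prop: BU} is sharp.

\begin{proof}[Proof of Theorem~\ref{thm: lower}]
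Let $m=\dTC_r[p]$. We may assume that $m+1\le nk$. By Lemma~\ref{lem: simplex}(2), the isotropy groups of $Y_m$ have rank at most $\lfloor\log_2(nk)\rfloor$. Now apply~\eqref{eq: test} and Proposition~\ref{prop: BU}.
\end{proof}

\begin{remark}\label{rmk: error}
The bound $\dTC_r(\R P^n)\le2r+1$ quoted in~\cite[Section 3]{DaJ} is false. Theorem~\ref{thm: uniform} gives $\dTC_5(\R P^8)=15$, and Theorem~\ref{thm: lower} contradicts the bound for every $n\ge3$ once $r$ is large. For example, $\dTC_{20}[p]\ge42$ for every principal $SO(3)$-bundle. The bound $2r+1$ is derived in~\cite{K-W} from the covering inequality~\cite[Proposition 6.6]{K-W}, whose proof is written out only for the category. The covering $S^8\to\R P^8$ shows that this inequality does not extend to all $r$.
\end{remark}

\section{From coverings to motion planning algorithms}\label{sec: covering}
We next show that if $\dsecat$ of the covering in~\eqref{eq: factor} lies below the dimension, then a fixed proportion of this saving passes to $\Pi_r$. Estimates of this shape for the classical category are due to Dranishnikov and to Oprea and Strom, see~\cite{O-S}. Different comparisons in the distributional setting appear in~\cite{Dr} and~\cite{D-GC}.

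\begin{proposition}\label{prop: lift}
Let $\pi\colon\widetilde Z\to Z$ be a principal $G$-covering of a finite complex of dimension at most $d$. Let $\rho\colon P\to\widetilde Z$ be a fibration with $P$ metric and with $(n-2)$-connected fibers, where $n\ge2$. If $\dsecat(\pi)\le m\le d$, then
\[
\dsecat(\pi\circ\rho)\le m+\left\lfloor\frac{d-m}{n}\right\rfloor.
\]
\end{proposition}
\begin{proof}
Take a $G$-map $f\colon\widetilde Z\to Y_m$. The action on $\widetilde Z$ is free and the pair $(Y_m,Y_j)$ is $j$-connected. So we may assume that $f$ maps the $j$-skeleton into $Y_j$ for all $j\le m$.

The $i$-fold fiberwise join of $\rho$ has $(in-2)$-connected fibers. Hence $\rho$ has a section over the $(n-1)$-skeleton, and a section of the $i$-fold join over the $(in-1)$-skeleton extends to a section of the $(i+1)$-fold join over the $((i+1)n-1)$-skeleton. Viewing points of a join as measures, we get a distributed section $\nu$ of $\rho$ with $|\supp(\nu)|\le\lfloor j/n\rfloor+1$ on the $j$-skeleton.

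Let $G$ act on $\widetilde Z\times\prod_{g\in G}\widetilde Z$ by $g'(x,(x_g)_g)=(g'x,(x_{gg'})_g)$. With the product cells, this is a free $G$-CW complex. By equivariant cellular approximation, the $G$-map $x\mapsto(x,(gx)_g)$ is $G$-homotopic to a map into the $d$-skeleton. The new map has the form
\[
x\mapsto(\phi(x),(\psi(gx))_g),
\]
where $\phi$ is a $G$-map and $\psi$ is homotopic to the identity. Transporting $\nu\circ\psi$ along this homotopy gives a distributed section $\nu'$ of $\rho$ with $|\supp(\nu'(x))|\le|\supp(\nu(\psi x))|$. Define
\[
s(\pi x)=\sum_{g\in G}f(\phi x)(g)\,\nu'(gx).
\]
The right side is unchanged when $x$ is replaced by $g'x$, so $s$ is a distributed section of $\pi\circ\rho$.

Suppose that $\phi(x)$ and $\psi(gx)$ lie in open cells of dimensions $j$ and $j_g$. Then $j+\sum_gj_g\le d$, and therefore
\[
|\supp(s(\pi x))|-1\le\min\{j,m\}+\sum_g\left\lfloor\frac{j_g}n\right\rfloor\le\min\{j,m\}+\left\lfloor\frac{d-j}n\right\rfloor.
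\]
The last expression is largest at $j=m$.
\end{proof}

\subsection{Computations for principal $SO(3)$-bundles}
Here a symmetry of the fiber gives a saving for every $r$. The argument is a simple model for the next section.

\begin{proposition}\label{prop: so3}
For every principal $SO(3)$-bundle and every $r\ge2$, we have $\dTC_r[p]\le3r-5=\TC_r[p]-2$.
\end{proposition}
\begin{proof}
We have $\TC_r[p]=3k$ and $\dTC_r[p]=\dcat(SO(3)^k)$, see~\cite{F-P} and~\cite[Proposition 4.11]{DaJ}. The case $k=1$ is in Theorem~\ref{thm: uniform}, so let $k\ge2$. Let $SO(3)$ act on $k$-tuples of unit quaternions by simultaneous conjugation. The orbit space $O=(S^3)^k/SO(3)$ is a compact semialgebraic $G$-space, and so a finite $G$-CW complex. Its dimension is $3k-3$.

Suppose that $1\ne g\in G$ fixes $[x]\in O$, say $gx=\sigma x$ with $\sigma\in SO(3)$. Then $\sigma$ negates a unit quaternion, so it is a half-turn. After conjugating $x$, its axis is $\mathbf i$. The solutions of $gx=\sigma x$ then form a $k$-torus, on which the rotations about $\mathbf i$ act freely. Hence $\dim O^g\le k-1$.

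If two distinct non-trivial elements fix $[x]$, then their half-turns have a half-turn as product, so their axes are perpendicular. After conjugation, every coordinate of $x$ then lies in $\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$. So there are finitely many such points of $O$. Their isotropy groups have order $4$, since at most three axes can be pairwise perpendicular.

As $\max\{2k,4\}\le3k-2$, Lemma~\ref{lem: simplex}(3) gives a $G$-map $(S^3)^k\to O\to Y_{3k-3}$. Proposition~\ref{prop: lift}, applied to the based path fibration with $n=3$ and $d=3k$, yields $\dcat(SO(3)^k)\le3k-2$.
\end{proof}

\section{The logarithmic gap}\label{sec: log}
We now come to our main result.

\begin{theorem}\label{thm: main}
Let $n\ge2$, and let $p\colon E\to B$ be an $\R P^n$-bundle over a finite CW complex. There are $\varepsilon>0$ and $r_0$, depending only on $n$ and $\dim B$, such that for all $r\ge r_0$,
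\[
n(r-1)-n\log_2(nr)\le\dTC_r[p]\le n(r-1)-\varepsilon\log_2r.
\]
In particular, $\varepsilon\log_2r\le\TC_r[p]-\dTC_r[p]\le n\log_2(nr)+n+\dim B$ for these $r$.
\end{theorem}

The missing ingredient is the following.

\begin{proposition}\label{prop: compress}
Given $n\ge2$ and $D\ge0$, there is $C>0$ with the following property. Let $\xi$ be a Euclidean vector bundle of rank $n+1$ over a finite complex $M$ of dimension at most $D$. If $c\ge1$ is an integer and $k\ge2^{Cc}$, then there is a $G$-map $S(\xi)^k_M\to Y_{nk+D-c}$.
\end{proposition}

For the proof, we put $d=nk+D$, $m=d-c$, and $Y=Y_m$. We will replace $S(\xi)^k_M$ by a space with an additional action of an elementary abelian $2$-group $K$ of rank $O(c)$. After a change of coefficients, the obstruction to mapping this space to $Y$ is the transfer along $K$ of a class killed by a certain power of $2$. The transfer map will be divisible by that power of $2$.

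\subsection{Spectra with group actions}
For a finite group $\Gamma$, a \emph{$\Gamma$-spectrum} will mean a spectrum with a $\Gamma$-action in the Borel sense, that is, a local system of spectra on $B\Gamma$. A spectrum is \emph{$j$-connective} if its homotopy groups vanish below degree $j$. We omit $\Sigma^\infty$, write $\Map$ for function spectra, and put $X^\vee=\Map(X_+,\Sph)$, where $\Sph$ is the sphere spectrum. The \emph{layers} of a finite filtration are its successive cofibers. If two spectra have $\ell$ and $\ell'$ layers, then their smash product has $\ell+\ell'-1$ layers, each a wedge of smash products of layers.

The cofiber of the norm map $T_{h\Gamma}\to T^{h\Gamma}$ is the Tate spectrum $T^{t\Gamma}$. We use the following standard facts, see~\cite{G-M} and~\cite[Chapter I]{N-S}.
\begin{enumerate}
\item[(N1)] If $T$ is induced, or equivalently coinduced, from an $H$-spectrum $T'$, then $T^{t\Gamma}\simeq(T')^{tH}$. In particular, the norm is an equivalence for $\Map(A,T)$ whenever $A$ is a finite-dimensional based $\Gamma$-complex that is free away from the base point.
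\item[(N2)] For $H\le\Gamma$, the norm maps carry the transfer $\tr\colon T_{h\Gamma}\to T_{hH}$ to the restriction $T^{h\Gamma}\to T^{hH}$.
\item[(N3)] Let $X$ be a finite free $\Gamma$-complex. A $\Gamma$-map out of $X_+$ or $X^\vee$ that is non-equivariantly null is killed by a power of $|\Gamma|$. (The source is compact, and forgetting the action is injective once $|\Gamma|$ is inverted.)
\end{enumerate}

Let $N$ be the cofiber of $Y_+\to\Sph$. It is an $(m+1)$-connective $G$-spectrum. The \emph{Euler class} $e(X)$ of a space $X$ with a group action is the equivariant map $X_+\to\Sph\to N$. We need the following case of~\cite[Corollary 3.4]{Kl-W}, applied to the bundle $X\times_GY\to X/G$, whose fiber is $(m-1)$-connected.
\begin{enumerate}
\item[(E)] If $X$ is a connected finite free $G$-complex with $\dim X\le2m-1$, and $e(X)=0$ in $\pi_0(X^\vee\wedge N)^{hG}$, then there is a $G$-map $X\to Y$.
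\end{enumerate}

\subsection{A model with many symmetries}
Let $q=2^a$ be the least power of $2$ with $q\ge n+1$, and let $\F=\F_q$. Let the additive group $\F$ act on $\R^{n+1+D}$ by $n+1$ distinct characters on the first $n+1$ coordinates, and trivially on the rest. Let $\Gr$ be the Grassmannian of $(n+1)$-planes in $\R^{n+1+D}$, with its Schubert cells and its tautological bundle $\gamma$. Its only $0$-cell is $\R^{n+1}$. An open Schubert cell is parametrized by the free entries of a reduced echelon matrix, whose rows trivialize $\gamma$. The group $\F$ preserves the cell, and it acts linearly on these entries and in this trivialization.

For a finite set $I$, let $\Gr(I)$ be the $D$-skeleton of $\Gr^I$, and put
\[
X(I)=\{(V_i,y_i)_{i\in I}\mid(V_i)_{i\in I}\in\Gr(I),\ y_i\in S(V_i)\}.
\]
The group $\F^I\times G_I$ acts on $X(I)$, where $G_I=(\Z/2)^I$ acts freely by antipodal maps. Being compact and semialgebraic, $X(I)$ is a finite equivariant CW complex. Its dimension is at most $n|I|+D$.

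Let $X^0(I)$ be the set of points whose image in $X(I)/G_I$ is fixed by the diagonal copy of $\F$. At a point of $\Gr(I)$, all but at most $D$ of the planes $V_i$ equal $\R^{n+1}$, and $\F$ has finitely many fixed points in $P(\R^{n+1})$. Therefore
\begin{equation}\label{eq: fixed}
\dim X^0(I)\le(n+1)D.
\end{equation}

Put $X=X(\{1,\dots,k\})$. The bundle $\xi$ is pulled back from $\gamma$, and the resulting diagonal map $M\to\Gr^k$ deforms into the $D$-skeleton. This gives a $G$-map $S(\xi)^k_M\to X$. So it suffices to map $X$ to $Y$.

We now fix some constants. The equatorial inclusion $S^{n+D}\subset S^{n+D+1}$ is null-homotopic. So the restriction $(S^{n+D+1})^\vee\to(S^{n+D})^\vee$ becomes non-equivariantly null in the cofiber of the unit $\Sph\to(S^{n+D})^\vee$. By (N3), there is $u=u(n,D)\ge1$ such that $2^u$ times this restriction factors through the unit, equivariantly for the antipodal actions. Set
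\begin{gather*}
\kappa=c+1,\qquad v=2^{c+1},\qquad t=\kappa(D+2+u),\\
\Lambda=1+\kappa(n+D+1)+D+q^t\bigl(n+(n+1)D+2av\bigr),\qquad b=\left\lfloor\frac{k-\kappa}{q^t-1}\right\rfloor.
\end{gather*}
Since $t$ is linear in $c$, we can choose $C=C(n,D)$ so that $k\ge2^{Cc}$ implies
\begin{equation}\label{eq: b}
b\ge q^t\Lambda+c.
\end{equation}
In particular, $d\ge2c+1$, which means that $d\le2m-1$.

Let $K=\F^t$ and $\Gamma=K\times G$. Divide $I'=\{\kappa+1,\dots,k\}$ into blocks $I_\lambda$ indexed by the $\F$-linear forms $\lambda\colon K\to\F$, with $|I_\lambda|=b$ for $\lambda\ne0$ and $|I_0|<q^t$. Let $K$ act through $\lambda$ on the coordinates in $I_\lambda$, trivially on the first $\kappa$ coordinates, and trivially on $Y$ and $N$. Forgetting the first $\kappa$ planes gives $\Gamma$-maps
\[
X\longrightarrow(S^{n+D})^\kappa\times X(I')\ \subset\ \widehat X:=(S^{n+D+1})^\kappa\times X(I').
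\]

\begin{lemma}\label{lem: Q}
There is a map of $\Gamma$-spectra $X^\vee\to Q$ such that
\begin{enumerate}
\item its fiber is $(c+1-d)$-connective;
\item $Q$ has $\kappa(D+1)$ layers, each a finite wedge of spheres $S^V$ of virtual representations $V$ of $\Gamma$;
\item the composite $\widehat X^\vee\to X^\vee\to Q$ is killed by $2^{u\kappa}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\gamma_i$ be the $i$-th tautological bundle over $\Gr(\{1,\dots,k\})$. The fiberwise dual of its sphere bundle lies in a fiberwise cofiber sequence $\Sph\to S(\gamma_i)^\vee\to\Sigma S^{-\gamma_i}$. We regard this as a decreasing filtration, with $\Sph$ in filtration $1$. Smashing over $i$ and taking sections gives a filtration $X^\vee=\mathcal F^0\leftarrow\mathcal F^1\leftarrow\cdots$ with
\[
\mathcal F^j/\mathcal F^{j+1}=\bigvee_{|J|=j}\Sigma^{k-j}\,\Map\Bigl(\mathrm{Th}\Bigl(\bigoplus_{i\notin J}\gamma_i\Bigr),\Sph\Bigr),
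\]
where $J\subset\{1,\dots,k\}$ and $\mathrm{Th}$ is the Thom space. This layer is $(nj-d)$-connective, so $Q=\mathcal F^0/\mathcal F^\kappa$ satisfies (1). The skeleta of the base filter each Thom space with $D+1$ layers that are wedges of representation spheres. This gives (2).

By the choice of $u$, the map $\widehat X^\vee\to X^\vee$ multiplied by $2^{u\kappa}$ factors through the pullback map $X(I')^\vee\to X^\vee$. The latter is given by the unit in each of the first $\kappa$ coordinates, so it factors through $\mathcal F^\kappa$. This gives (3).
\end{proof}

\subsection{A change of coefficients}
The fixed sets of proper subgroups of $\F$ may be too large for Lemma~\ref{lem: simplex}(3). We introduce coefficients for which these subgroups are invisible to Tate spectra. They are spectrum-level versions of the cones used in Section~\ref{sec: lower}.

The ring $\W$ of Witt vectors of $\F$ is a direct factor of the group ring of $\F^\times$ over the $2$-adic integers. Let $R$ be the corresponding factor of the commutative ring spectrum $\tau_{\le c}\Sph^\wedge_2[\F^\times]$. As a spectrum, $R$ is the smash product of the Postnikov section $\tau_{\le c}\Sph$ with a Moore spectrum for $\W$. For an $R$-module $A$, we write $\overline A=H\F\otimes_RA$ and view it as a complex of $\F$-vector spaces.

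The space $H^1(B\F;\F)=\mathrm{Hom}_\Z(\F,\F)$ has the basis $z_j\colon x\mapsto x^{2^j}$, where $0\le j<a$. Each $z_j^v$ lifts to a class $\zeta_j\in R^v(B\F)$. Indeed, $z_j^2$ is a combination of squares of mod $2$ classes of degree one, so it lifts to $H^2(B\F;\W)$. In the multiplicative Atiyah--Hirzebruch spectral sequence for $R^*(B\F)$, the terms of positive cohomological degree are killed by $2$. So the square of an even class survives one more differential than the class does. Only $d_2,\dots,d_{c+1}$ can be non-zero, and hence $c$ squarings give a permanent cycle.

We view $\zeta_j$ as an $\F$-equivariant $R$-module map $\Sigma^{-v}R\to R$, where the actions are trivial. With tensor products over $R$, define
\[
L^{(i)}=\bigotimes_{j=1}^{a-1}\mathrm{cofiber}(\zeta_j^{\,i})\qquad(i=1,2).
\]
Note that $j=0$ is omitted. Both modules are $(-2av)$-connective. For $\lambda\ne0$, let $L_\lambda$ be the pullback along $\lambda$ of $L^{(1)}$ if $\lambda$ is one of the $t$ coordinate projections, and of $L^{(2)}$ otherwise. Put
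\[
L=\bigotimes_{\lambda\ne0}L_\lambda,
\]
with trivial $G$-action. All these modules have unit maps from $R$, and hence from $\Sph$. The $\zeta_j$ are non-equivariantly null, so the unit $R\to L$ has a retraction as a map of $G$-spectra.

\begin{lemma}\label{lem: tate}
If $H$ is a proper additive subgroup of $\F$ and $T$ is an $H$-spectrum, then $(T\wedge L^{(i)})^{tH}=0$ for $i=1,2$.
\end{lemma}
\begin{proof}
Let $|H|=2^s$, where $s\le a-1$. A non-zero combination of $z_1,\dots,z_s$ is the square of a polynomial of degree at most $2^{s-1}$, so it cannot vanish on $H$. Hence these classes restrict to a basis of $H^1(H;\F)$. As in the proof of Proposition~\ref{prop: BU}, it follows that $H^*(H;\overline{L^{(i)}})$ is finite-dimensional. Since $H$ is a $2$-group, $\overline{L^{(i)}}$ is equivalent to a bounded complex of free $\F[H]$-modules. Its tensor product with any complex therefore has trivial Tate spectrum.

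By the Postnikov filtration of $R$, it suffices to treat $T\wedge(H\pi_jR\otimes_RL^{(i)})$. The homotopy groups of its Tate spectrum are killed by $|H|$, so we may check vanishing after smashing with the Moore spectrum $\Sph/2$. But $H\pi_jR\wedge\Sph/2=H\pi_jR\otimes_{H\W}H\F$ is an $H\F$-module, so the previous paragraph applies.
\end{proof}

\begin{lemma}\label{lem: transfer}
The transfer $\tr\colon(Q\wedge N\wedge L)_{h\Gamma}\to(Q\wedge N\wedge L)_{hG}$ is divisible by $2^{u\kappa}$ as a map of spectra.
\end{lemma}
\begin{proof}
Let $K_i=\F^i\times0\subset K$. We first show that the transfer $\overline L_{hK_i}\to\overline L_{hK_{i-1}}$ is null for $1\le i\le t$.

Let $z_{j,s}$ be the pullback of $z_j$ along the $s$-th projection of $K$. Let $\mathcal K$ be the tensor product of the cones of the classes $z_{j,s}^v$ with $1\le j<a$ and $1\le s\le t$. The square of a class acts as zero on the cone of that class. For any $\lambda$, the class $\lambda^*z_j$ is a linear combination of $z_{j,1},\dots,z_{j,t}$. So for $j\ge1$, the class $\lambda^*z_j^{2v}$ is a linear combination of the $(z_{j,s}^v)^2$, and it acts as zero on $\mathcal K$. It follows that $\overline L$ is a finite direct sum of shifts of $\mathcal K$, and so is its dual $\overline L{}^*$. Consequently, $H^*(K_i;\overline L{}^*)$ is a direct sum of shifts of
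\[
\F[z_{j,s}\mid0\le j<a,\ s\le i]\big/(z_{j,s}^v\mid j\ge1).
\]
Multiplication by $z_{0,i}$ is injective on this module, while $z_{0,i}$ restricts to zero on $K_{i-1}$. By the projection formula, the corestriction from $K_{i-1}$ to $K_i$ is zero. Its dual is the transfer on $H_*(-;\overline L)$. Over a field, a chain map that is zero in homology is null, so our claim follows.

Now let $T=Q\wedge N\wedge L\wedge\Sph/2^{u\kappa}$. We filter $Q$ by Lemma~\ref{lem: Q}(2), we filter $L$ by the $\kappa$ Postnikov layers of $R$, and we filter $\Sph/2^{u\kappa}$ by $u\kappa$ copies of $\Sph/2$. Then $T$ has at most $t$ layers, each a wedge of spectra
\[
S^V\wedge N\wedge(H\pi_jR\otimes_RL)\wedge\Sph/2.
\]
By the mod $2$ Thom isomorphism, such a spectrum has the form $\overline L\otimes_\F A$, where $K$ acts only on $\overline L$ and $G$ acts only on $A$. Put $\Phi_i=(-)_{h(K_i\times G)}$. Since $\Phi_i(\overline L\otimes A)=\overline L_{hK_i}\otimes A_{hG}$, every transfer $\Phi_i\to\Phi_{i-1}$ is null on every layer.

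We finish with the usual ghost lemma argument. Let $T'\to T$ be the last step of the filtration. The transfer is null on the layer $T/T'$, so $\Phi_tT\to\Phi_{t-1}T$ lifts to $\Phi_{t-1}T'$, and $T'$ has one layer fewer. By induction, $\Phi_tT\to\Phi_0T$ is null. Thus the transfer in the statement becomes null after reduction modulo $2^{u\kappa}$. It therefore factors through multiplication by $2^{u\kappa}$.
\end{proof}

\subsection{The Euler class as a norm}
With coefficients in $L_\lambda$, each block can be replaced by a complex that is free away from the small set $X^0(I_\lambda)$.

\begin{lemma}\label{lem: semifree}
For $\lambda\ne0$, there is an $(\F\times G_{I_\lambda})$-CW complex $X'_\lambda$ of dimension at most $nb+D+2av$, obtained from $X^0(I_\lambda)$ by attaching free cells, with the following property. The map $X(I_\lambda)_+\to\Sph\to L_\lambda$ factors equivariantly through the collapse $(X'_\lambda)_+\wedge L_\lambda\to L_\lambda$.
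\end{lemma}
\begin{proof}
Write $I=I_\lambda$, $\Gamma_0=\F\times G_I$, and $w=nb+D+2av$. By attaching free cells of dimension at most $w$ to $X^0(I)$, we extend its inclusion to a $\Gamma_0$-map $X'_\lambda\to X(I)$ that is non-equivariantly $w$-connected. The stable cofiber $A$ of this map is $(w+1)$-connective.

The spectrum $A$ is also the cofiber of $X'_\lambda/X^0(I)\to X(I)/X^0(I)$. Outside $X^0(I)$, every isotropy group projects isomorphically onto a proper subgroup of $\F$. So $A$ has finitely many layers, each a finite wedge of spectra induced from such groups. By (N1) and Lemma~\ref{lem: tate},
\[
(X(I)^\vee\wedge A\wedge L_\lambda)^{h\Gamma_0}\simeq(X(I)^\vee\wedge A\wedge L_\lambda)_{h\Gamma_0}.
\]
The right side is $1$-connective, because $-(nb+D)+(w+1)-2av=1$. Hence every $\Gamma_0$-map $X(I)_+\to A\wedge L_\lambda$ is null. The map $X(I)_+\to X(I)_+\wedge L_\lambda$ given by the unit therefore lifts to $(X'_\lambda)_+\wedge L_\lambda$.
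\end{proof}

\begin{lemma}\label{lem: norm}
The image of $e(\widehat X)$ in $\pi_0(\widehat X^\vee\wedge N\wedge L)^{h\Gamma}$ is the norm of a class in $\pi_0(\widehat X^\vee\wedge N\wedge L)_{h\Gamma}$.
\end{lemma}
\begin{proof}
Consider the finite-dimensional $\Gamma$-complex
\[
X'=(S^{n+D+1})^\kappa\times X(I_0)\times\prod_{\lambda\ne0}X'_\lambda,
\]
on which $G$ acts freely. Let $X'_{\mathrm{sing}}$ be the subcomplex of points with non-trivial isotropy.

Let $H\ne1$ be an isotropy group. It projects injectively to $K$. The $\F$-span of its image has order $q^h$ for some $h\ge1$, and $|H|\le q^h$. Exactly $q^{t-h}-1$ non-zero forms $\lambda$ vanish on this span. For every other $\lambda\ne0$, the group $H$ fixes no point in a free cell of $X'_\lambda$, so its fixed set in that factor lies in $X^0(I_\lambda)$. From~\eqref{eq: fixed} and the definition of $\Lambda$, we get
\[
\dim(X')^H+1\le nb(q^{t-h}-1)+\Lambda.
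\]
Since $b(q^t-1)\le k$ and $q^h\ge2$, it follows from~\eqref{eq: b} that
\[
|H|\bigl(\dim(X')^H+1\bigr)\le nb(q^t-q^h)+q^t\Lambda\le nk-nb+q^t\Lambda\le nk-c\le m+1.
\]
Lemma~\ref{lem: simplex}(3) now gives a $\Gamma$-map $X'_{\mathrm{sing}}\to Y$.

The composite $Y_+\to\Sph\to N$ is null, so $e(X')$ vanishes on $X'_{\mathrm{sing}}$. It thus comes from $\Map(X'/X'_{\mathrm{sing}},N)^{h\Gamma}$, and by (N1) it is a norm. Finally, we project $\widehat X$ to its blocks and smash together the maps of Lemma~\ref{lem: semifree}. This gives a $\Gamma$-map $\widehat X_+\to X'_+\wedge L$ lifting $\widehat X_+\to\Sph\to L$. It induces a $\Gamma$-map $\Map(X'_+,N)\to\widehat X^\vee\wedge N\wedge L$ that sends $e(X')$ to the image of $e(\widehat X)$. The lemma follows from the naturality of the norm.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: compress}]
By (E), it suffices to show that $e(X)$ vanishes $G$-equivariantly. As $G$ acts freely on $X$, the norm $(X^\vee\wedge T)_{hG}\to(X^\vee\wedge T)^{hG}$ is an equivalence for every $T$. Let $e\in\pi_0(X^\vee\wedge N)_{hG}$ correspond to $e(X)$. Since $\Sph\to N$ is non-equivariantly null, (N3) shows that $e$ has $2$-power order.

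Let $y\in\pi_0(\widehat X^\vee\wedge N\wedge L)_{h\Gamma}$ be the class given by Lemma~\ref{lem: norm}. By (N2), the image of $e$ in $\pi_0(X^\vee\wedge N\wedge L)_{hG}$ is the transfer of the restriction of $y$ to $X$. Hence the image of $e$ in $\pi_0(Q\wedge N\wedge L)_{hG}$ is $\tr(y_Q)$, where $y_Q$ is the image of $y$ under $\widehat X^\vee\to Q$. We have $2^{u\kappa}y_Q=0$ by Lemma~\ref{lem: Q}(3), so $\tr(y_Q)=0$ by Lemma~\ref{lem: transfer}. Since $R\to L$ splits $G$-equivariantly, $e$ already maps to zero in $\pi_0(Q\wedge N\wedge R)_{hG}$.

The fiber of $X^\vee\wedge N\to Q\wedge N$ is $2$-connective by Lemma~\ref{lem: Q}(1). Both spectra are $(1-c)$-connective, so smashing their homotopy orbits with $\tau_{\le c}\Sph$ does not change $\pi_0$. As $\W$ is torsion-free, we obtain
\[
\pi_0(Q\wedge N\wedge R)_{hG}\cong\pi_0(X^\vee\wedge N)_{hG}\otimes\W.
\]
The ring $\W$ is faithfully flat over $\Z_{(2)}$ and $e$ has $2$-power order. Therefore $e=0$.
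\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
The lower bound follows from Theorem~\ref{thm: lower}. For the upper bound, we apply Proposition~\ref{prop: compress} to the bundle $\xi$ over $E$ from Section~\ref{subsec: model}, with $D=n+\dim B$ and $c=\lfloor(\log_2k)/C\rfloor$. For large $r$, the covering $\pi$ in~\eqref{eq: factor} then has $\dsecat(\pi)\le d-c$, where $d=nk+D=\dim E^r_B$. Proposition~\ref{prop: lift} gives
\[
\dTC_r[p]\le d-c+\lfloor c/n\rfloor\le n(r-1)+D-c/2.
\]
So $\varepsilon=1/(3C)$ works for all large $r$. The last assertion follows from~\eqref{eq: classical}.
\end{proof}

Farber and Oprea~\cite{F-O2} asked whether the generating function of the numbers $\TC_r$ of a finite complex is rational. The distributional version of this question has a negative answer, already for the projective plane.

\begin{corollary}
For $n\ge2$, the series $\sum_{r\ge2}\dTC_r(\R P^n)\,z^r$ is not a rational function.
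\end{corollary}
\begin{proof}
By Theorem~\ref{thm: main}, the numbers $n(r-1)-\dTC_r(\R P^n)$ are unbounded and $o(r)$. A rational function whose Taylor coefficients are $o(r)$ has no poles in the open unit disk and only simple poles on its boundary, so its coefficients are bounded.
\end{proof}

\begin{remark}
We have not determined whether $(\TC_r[p]-\dTC_r[p])/\log_2r$ converges, and we have not tried to optimize $\varepsilon$. Also, for a given bundle, Theorems~\ref{thm: uniform} and~\ref{thm: main} leave the strict inequality $\dTC_r[p]<\TC_r[p]$ undecided for finitely many intermediate values of $r$. For principal $SO(3)$-bundles, Proposition~\ref{prop: so3} covers these values as well.
\end{remark}

\begin{thebibliography}{99}
\bibitem{B-C} D. J. Benson and J. F. Carlson, \emph{Projective resolutions and Poincar\'e duality complexes}, Trans. Amer. Math. Soc. 342 (1994), 447--488.
\bibitem{C-F-W} D. C. Cohen, M. Farber, and S. Weinberger, \emph{Topology of parametrized motion planning algorithms}, SIAM J. Appl. Algebra Geom. 5 (2021), 229--249.
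\bibitem{D-GC} N. Daundkar and J. M. Garc\'ia-Calcines, \emph{New bounds on distributional sectional category and applications to distributional homotopic distance}, arXiv:2608.08298.
\bibitem{DaJ} N. Daundkar and E. Jauhari, \emph{On the complexity of parametrized motion planning algorithms}, arXiv:2508.17629.
\bibitem{Dr} A. Dranishnikov, \emph{On distributional topological complexity of groups and manifolds}, arXiv:2509.16759.
\bibitem{D-J} A. Dranishnikov and E. Jauhari, \emph{Distributional topological complexity and LS-category}, arXiv:2401.04272.
\bibitem{F} M. Farber, \emph{Topological complexity of motion planning}, Discrete Comput. Geom. 29 (2003), 211--221.
\bibitem{F-O2} M. Farber and J. Oprea, \emph{Higher topological complexity of aspherical spaces}, Topology Appl. 258 (2019), 142--160.
\bibitem{F-O} M. Farber and J. Oprea, \emph{Sequential parametrized topological complexity and related invariants}, Algebr. Geom. Topol. 24 (2024).
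\bibitem{F-P} M. Farber and A. K. Paul, \emph{Sequential parametrized motion planning and its complexity}, Topology Appl. 321 (2022).
\bibitem{G-M} J. P. C. Greenlees and J. P. May, \emph{Generalized Tate cohomology}, Mem. Amer. Math. Soc. 113 (1995), no. 543.
\bibitem{Jau} E. Jauhari, \emph{On sequential versions of distributional topological complexity}, Topology Appl. 363 (2025).
\bibitem{Kl-W} J. R. Klein and E. B. Williams, \emph{Homotopical intersection theory, I}, Geom. Topol. 11 (2007), 939--977; arXiv:math/0512479.
\bibitem{K-W} B. Knudsen and S. Weinberger, \emph{Analog category and complexity}, arXiv:2401.15667.
\bibitem{K-W2} B. Knudsen and S. Weinberger, \emph{On the analog category of finite groups}, preprint.
\bibitem{MVZ} P. Mani-Levitska, S. Vre\'cica, and R. \v Zivaljevi\'c, \emph{Topology and combinatorics of partitions of masses by hyperplanes}, Adv. Math. 207 (2006), 266--296.
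\bibitem{N-S} T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018), 203--409.
\bibitem{O-S} J. Oprea and J. Strom, \emph{Lusternik--Schnirelmann category, complements of skeleta and a theorem of Dranishnikov}, Algebr. Geom. Topol. 10 (2010), 1165--1186.
\bibitem{Rudyak} Yu. B. Rudyak, \emph{On higher analogs of topological complexity}, Topology Appl. 157 (2010), 916--920.
\end{thebibliography}

\end{document}
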